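\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Ergodicity of a class of reversible quantum dynamical\\
semigroups on UHF algebras at all temperatures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An explicit reversible quantum dynamical semigroup is attached to each
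exponentially decaying spin interaction on $\Z^d$, commuting or not, and each
positive temperature. For $d\le2$ its invariant states are shown to be exactly the KMS
states, and all states approach this set uniformly. Hence the semigroup is ergodic
if and only if the KMS state is unique. In arbitrary dimension the approach to the
KMS states is proved in the translation invariant case.
\end{abstract}

\section{Introduction}
A quantum dynamical semigroup (QDS) on a unital $C^*$-algebra $\A$ will mean a
strongly continuous semigroup $\{P_t\}$ of unital completely positive maps. It is
\emph{ergodic} if there is a state $\omega$ with $\|P_t(x)-\omega(x)1\|\to0$ for
all $x\in\A$. On the UHF algebra of a spin system these semigroups play the role of
interacting particle systems. Matsui \cite{Ma} constructed a class of them, and
Goswami, Sahu and Sinha \cite{GSS} dilated some of these to Evans-Hudson (EH)
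flows; see \cite{DGS,BW} for later constructions. The ergodic theorems of
\cite{GSS} concern independent relaxation at each site and weak perturbations of it.
A flow inherits ergodicity from its semigroup (Corollary \ref{flow}), so what is
needed is a criterion for the semigroup that involves no small parameter.
For semigroups reversible with respect to thermal states there is a natural
candidate: the invariant states should be the KMS states, and ergodicity should fail
exactly where phases coexist.

For classical spins, Holley \cite{Ho} showed that translation invariant measures
approach the Gibbs measures, and Holley and Stroock \cite{HS} that every invariant
measure is Gibbs when $d\le2$. Mountford \cite{Mo} proved that for $d=1$ all limit
points are invariant (see also \cite{RV}), and Jahnel and K\"oppl \cite{JK} excluded
periodic behaviour of reversible systems for $d\le2$. For non-commuting interactions,
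reversible generators go back to Majewski and Zegarli\'nski \cite{MZ} and Park
\cite{Pa}. Versions that are quasi-local at every temperature were developed in
\cite{CKG,DLL}. These are known to mix rapidly at high temperature \cite{RFA,BLMT}
and at weak coupling \cite{SMBB}, and to have a spectral gap in one dimension
\cite{BC}. For commuting interactions a gap is equivalent to a strong form of
clustering \cite{KB}. All these results give exponential rates and so do not reach
critical points or phase coexistence. We know of no earlier description of the
invariant states, or of the long-time behaviour of arbitrary states, for
non-commuting interactions in those regimes.

We prove the criterion in dimensions one and two for a generator of Park's type,
defined for every exponentially decaying interaction and every temperature (section 3).
Neither commutativity, nor translation invariance, nor decay of correlations is
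assumed. Every invariant state is KMS (section 6), all states approach the KMS
states uniformly, and the semigroup is ergodic if and only if the KMS state is unique
(section 7). For translation invariant interactions and states the approach to the KMS
states holds in every dimension (section 5).

The proofs rest on one identity (section 4), which expresses $\varrho(\LL x)$ as a
sectorial form in the gradients of $x$ and of $\log\varrho+H$. It resembles the
gradient flow formula of Carlen and Maas \cite{CM}, which needs a stronger symmetry than
we have. A formula of this kind for the entropy production, the case
$x=\log\varrho+H$, is due to Bergamaschi, Chen and Vazirani \cite{BCV}. Sections 5 and 6
follow the strategies of \cite{Ho} and \cite{HS}; the new difficulty in the latter is
to bound the flux of free energy through a boundary with a loss small enough for $d=2$.
Section 7 uses a quantum form of the thermodynamic uncertainty relation
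\cite{BS,LGU}, summed over time scales in the spirit of \cite{RV}.

\section{Notation and preliminaries}
Let $\A$ be the UHF algebra $\bigotimes_{k\in\Z^d}M_N(\C)$, $N\ge2$. We write
$\A_\Lambda$ for the subalgebra of a set $\Lambda$ of sites, $\A_{loc}$ for the union
of the $\A_\Lambda$ with $\Lambda$ finite, and $\tau_k$ for the translations. Distances are
taken in the maximum norm, $B_r(z)=\{k:|k-z|\le r\}$ and $B_r=B_r(0)$. A state on a matrix
algebra and its density matrix are denoted by the same letter.

Let $E_k$ be the normalized partial trace at $k$. It is the average of the
conjugations by the $N^2$ Weyl unitaries at $k$, one of which is $1$. Put
$o_k(x)=\|x-E_kx\|$ and $E_X=\prod_{k\in X}E_k$. For finite $X$ and $c\in\A_X$,
\begin{equation}\label{osc}
\|x-E_Xx\|\le\sum_{k\in X}o_k(x),\qquad \|[c,x]\|\le2\|c\|\sum_{k\in X}o_k(x).
\end{equation}

Throughout, $\Phi(Z)=\Phi(Z)^*\in\A_Z$ ($Z$ finite) is an interaction such that, for
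some $\lambda>0$,
\[
\sup_k\sum_{Z\ni k}|Z|\,e^{\lambda\operatorname{diam}Z}\|\Phi(Z)\|<\infty .
\]
The inverse temperature is absorbed in $\Phi$. For finite $\Lambda$ let
$H_\Lambda=\sum_{Z\subseteq\Lambda}\Phi(Z)$ and
$\alpha^\Lambda_u(x)=e^{iuH_\Lambda}xe^{-iuH_\Lambda}$. Then
$\|H_\Lambda\|\le C|\Lambda|$ and $o_k(H_\Lambda)\le C$. Here and below, $C$ denotes
constants depending only on $d$, $N$, $\Phi$ and the set $\PP_0$ chosen in section 3.
We use the Lieb-Robinson bound in the following standard form.

\begin{thm}[\cite{NOS}]\label{LR}
For every $\Lambda\subseteq\Z^d$ the groups $\alpha^{\Lambda\cap B_n}$ converge
strongly to a strongly continuous automorphism group $\alpha^\Lambda$. There are
$v_0\ge1$ and $\lambda_0>0$, independent of $\Lambda$, such that for $z\in\Lambda$ and
$a\in\A_{\{z\}}$,
\[
\|\alpha_u^\Lambda(a)-\alpha_u^{\Lambda\cap B_r(z)}(a)\|\le C\|a\|e^{v_0|u|-\lambda_0r}.
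\]
\end{thm}

The superscript $\Lambda=\Z^d$ is always omitted. A state $\omega$ is \emph{KMS} if
\begin{equation}\label{kms}
\omega(y\,\alpha_i(c))=\omega(cy)
\end{equation}
for $y,c$ in some dense $\alpha$-invariant $*$-algebra of entire elements. In that case
(\ref{kms}) holds for all $y\in\A$ and all entire $c$ \cite[Section 5.3.1]{BR}. The set $\KK$
of KMS states is non-empty and weak$^*$ compact.

For an invertible density matrix $\varrho$ and $|s|\le\frac12$ put
\[
\langle x,y\rangle_{s,\varrho}=\Tr\big(x^*\varrho^{\frac12-s}y\varrho^{\frac12+s}\big),\qquad
\|x\|_{s,\varrho}=\big\|\varrho^{\frac14-\frac s2}x\varrho^{\frac14+\frac s2}\big\|_2 ,
\]
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. H\"older's inequality gives
$\|x\|_{s,\varrho}\le\|x\|$. At $s=\frac12$ and $s=-\frac12$ the squared norms are
$\varrho(x^*x)$ and $\varrho(xx^*)$. The next lemma is a form of the
Wigner-Yanase-Dyson-Lieb inequality (cf.\ \cite{Uh}).

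\begin{lema}\label{interp}
Let $\Lambda\subseteq\Lambda'$ be finite, and let $\varrho,\varrho'$ be faithful states on
$\A_\Lambda,\A_{\Lambda'}$ with $\varrho'\le2\varrho$ on $\A_\Lambda$. For
$x\in\A_\Lambda$ and a unitary $U\in\A_{\Lambda'\setminus\Lambda}$ we have
$\|xU\|_{s,\varrho'}\le\sqrt2\,\|x\|_{s,\varrho}$.
\end{lema}
\begin{proof}
This is clear for $s=\pm\frac12$. Let $Tx=xU$ and
$S_\xi x=\varrho^{\frac14-\frac\xi2}x\varrho^{\frac14+\frac\xi2}$, and define $S'_\xi$
likewise from $\varrho'$. The function $S'_\xi TS_\xi^{-1}$ is entire, and its norm
between the Hilbert-Schmidt spaces depends only on $\re\xi$. Apply the three lines theorem.
\end{proof}

\section{Construction of the semigroup}
Fix a finite set $\PP_0$ of non-scalar self-adjoint contractions generating
$\A_{\{0\}}$, for instance the Pauli matrices. Let $\PP=\bigcup_k\tau_k(\PP_0)$, and let $z_a$
be the site of $a\in\PP$. If $z_a\in\Lambda$, set
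\[
b_a^\Lambda(\zeta)=\pi^{-1/2}\int_\R e^{-(u-\zeta)^2}\alpha^\Lambda_u(a)\,du,\qquad\zeta\in\C,
\]
and set $b^\Lambda_a=0$ otherwise. The function $b=b_a^\Lambda$ is entire, with values in $\A_\Lambda$, and
\[
b(\zeta)=\alpha^\Lambda_\zeta(b(0)),\qquad b(\zeta)^*=b(\bar\zeta),\qquad
\|b(\zeta)\|\le e^{(\im\zeta)^2}.
\]
Let $w(\zeta)=1/\cosh\zeta$. From $\cosh(t+iy)=\cosh t\cos y+i\sinh t\sin y$ we get, for
real $t$ and $|y|\le\frac14$,
\begin{equation}\label{sector}
w(t)\le|w(t+iy)|\le2w(t),\qquad |w(t+iy)|\le2\re w(t+iy).
\end{equation}
For $x\in\A$ define
\begin{equation}\label{gen}
\LL_a^\Lambda(x)=\int_\R w(t)\Big\{[b(t),x]\,b(t+\tfrac i2)-b(t-\tfrac i2)\,[b(t),x]\Big\}dt,
\end{equation}
and put $\LL^\Lambda=\sum_{a\in\PP}\LL^\Lambda_a$.

Write $L_t=b(t+\frac i4)$ and $m_t=w(t+\frac i4)$. Moving the contour by $-\frac i4$ in
the first term of (\ref{gen}) and by $\frac i4$ in the second turns the integrand into
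$\bar m_t[L_t^*,x]L_t+m_tL_t^*[x,L_t]$. Hence
\[
\LL_a^\Lambda(x)=\int_\R\Big\{2\re m_t\,\big(L_t^*xL_t-\tfrac12\{L_t^*L_t,x\}\big)
-i\im m_t\,[L_t^*L_t,x]\Big\}dt .
\]
So $\LL^\Lambda_a$ is a bounded Lindbladian, and for $x=x^*$,
\begin{equation}\label{cdc}
\Gamma_a^\Lambda(x):=\LL^\Lambda_a(x^2)-\LL^\Lambda_a(x)x-x\LL^\Lambda_a(x)
=\int_\R2\re m_t\,[L_t,x]^*[L_t,x]\,dt .
\end{equation}
For finite $\Lambda$ we thus have a QDS $P^\Lambda_t=\exp(t\LL^\Lambda)$ on $\A$.

\begin{rmrk}
Let $\Lambda$ be finite and $\sigma=e^{-H_\Lambda}/\Tr e^{-H_\Lambda}$. Since
$b(t\pm\frac i2)=\sigma^{\pm1/2}b(t)\sigma^{\mp1/2}$, for $x,y\in\A_\Lambda$ we have
\[
-\langle y,\LL_a^\Lambda x\rangle_{0,\sigma}
=\int_\R w(t)\big\langle[b(t),y],[b(t),x]\big\rangle_{0,\sigma}dt .
\]
This is a Dirichlet form of the type introduced in \cite{Pa}. In particular $P^\Lambda_t$
is KMS-symmetric and preserves $\sigma$.
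\end{rmrk}

Write $b_a^\Lambda=\sum_{r\ge0}b^\Lambda_{a,r}$, where
$b^\Lambda_{a,r}=b_a^{\Lambda\cap B_r(z_a)}-b_a^{\Lambda\cap B_{r-1}(z_a)}$. These pieces take
values in $\A_{\Lambda\cap B_r(z_a)}$, and they are the same for $\Lambda$ and $\Lambda'$
when $r<\dist(z_a,\Lambda\triangle\Lambda')$.

\begin{lema}\label{local}
There is $\mu>0$ such that for all $a\in\PP$ and $\Lambda,\Lambda'\subseteq\Z^d$:\\
(i) $\|b^\Lambda_{a,r}(t+iy)\|\le Ce^{|t|/4-2\mu r}$ for $t\in\R$, $|y|\le\frac12$;\\
(ii) for $x\in\A$,
\[
\|(\LL^\Lambda_a-\LL_a^{\Lambda'})x\|\le Ce^{-\mu\dist(z_a,\Lambda\triangle\Lambda')}
\sum_ke^{-\mu|k-z_a|}o_k(x).
\]
\end{lema}
\begin{proof}
Take $\mu=\lambda_0/8v_0$. Then $\min(1,e^{v_0|u|-\lambda_0r})\le e^{|u|/4-2\mu r}$, and
(i) follows from Theorem \ref{LR}. By (i) and (\ref{gen}), the map
$\LL_a^{\Lambda\cap B_r(z_a)}-\LL_a^{\Lambda\cap B_{r-1}(z_a)}$ has norm at most
$Ce^{-2\mu r}$. It annihilates $E_{B_r(z_a)}x$, so by (\ref{osc}) its value at $x$ has norm at
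most $Ce^{-\mu r}\sum_ke^{-\mu|k-z_a|}o_k(x)$. The same holds for $\Lambda'$. Summing over
$r\ge\dist(z_a,\Lambda\triangle\Lambda')$ gives (ii).
\end{proof}

Taking $\Lambda'=\emptyset$ in (ii), we see that $\LL x=\sum_a\LL_ax$ converges absolutely
for $x\in\A_{loc}$. The passage to infinite volume is of the usual kind \cite{Ma,NVZ}. We give
it because the local pieces of $\LL_a$ need not be Lindbladians.

\begin{thm}\label{semigroup}
(a) As $\Lambda\uparrow\Z^d$, the semigroups $P^\Lambda_t$ converge strongly, locally
uniformly in $t$, to a QDS $P_t$ whose generator equals $\LL$ on $\A_{loc}$. There is $v$
such that for finite $X\subseteq\Lambda$ and $x\in\A_X$,
\begin{equation}\label{cone}
\|P_tx-P^\Lambda_tx\|\le C|X|\,\|x\|\,e^{vt-\frac\mu2\dist(X,\Lambda^c)}.
\end{equation}
(b) A state $\rho$ is invariant under $P_t$ if and only if $\rho(\LL x)=0$ for all $x\in\A_{loc}$.\\
(c) Every KMS state is invariant.
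\end{thm}
\begin{proof}
(a) Let $x_t=P^\Lambda_tx$. The generator $\LL^{\Lambda\setminus\{k\}}$ commutes with $E_k$, so
\[
\tfrac d{dt}(1-E_k)x_t=\LL^{\Lambda\setminus\{k\}}(1-E_k)x_t
+(1-E_k)(\LL^\Lambda-\LL^{\Lambda\setminus\{k\}})x_t .
\]
As it generates contractions, Lemma \ref{local}(ii) gives
\[
o_k(x_t)\le o_k(x)+C\int_0^t\sum_{z,l}e^{-\mu|k-z|-\mu|z-l|}o_l(x_u)\,du .
\]
By Gronwall's inequality the finite sum $W(t)=\sum_ke^{\frac\mu2\dist(k,X)}o_k(x_t)$ is at
most $2|X|\|x\|e^{vt}$ for some $v\ge1$. For any $\Lambda'\supseteq\Lambda$, finite or not,
the same lemma now gives
\begin{equation}\label{defect}
\|(\LL^{\Lambda'}-\LL^\Lambda)x_t\|\le C\sum_le^{-\frac\mu2\dist(l,\Lambda^c)}o_l(x_t)
\le Ce^{-\frac\mu2\dist(X,\Lambda^c)}W(t).
\end{equation}
By Duhamel's formula, (\ref{cone}) holds with $P^{\Lambda'}_t$ in place of $P_t$ for every
finite $\Lambda'\supseteq\Lambda$. Hence the limit exists, is a QDS and satisfies
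(\ref{cone}). Passing to the limit in $P^\Lambda_tx-x=\int_0^tP^\Lambda_u\LL^\Lambda x\,du$
identifies the generator on $\A_{loc}$.

(b) Necessity is clear. Conversely, if $\rho$ vanishes on $\LL(\A_{loc})$, then
$\rho(x_t)-\rho(x)=\int_0^t\rho((\LL^\Lambda-\LL)x_u)du$, and this tends to $0$ as
$\Lambda\uparrow\Z^d$ by (\ref{defect}).

(c) By (\ref{kms}) with $c=b(t-\frac i2)$ and $y=[b(t),x]$, a KMS state annihilates the
integrand in (\ref{gen}).
\end{proof}

\section{Entropy production}
In the first two results $\Lambda$ is finite. Let $\varrho$ be a faithful state on $\A_\Lambda$,
let $z_a\in\Lambda$ and $b=b_a^\Lambda$. Put
\[
K=\log\varrho+H_\Lambda,\qquad g_a(\varrho)=-\varrho(\LL_a^\Lambda K).
\]
Thus $g_a$ is the entropy production \cite{Sp} of $\LL^\Lambda_a$. For $x\in\A_\Lambda$ let
\[
Q_{a,\varrho}(x)=\int_{-1/2}^{1/2}\int_\R w(t)\,
\big\|[b(t+\tfrac{is}2),x]\big\|_{s,\varrho}^2\,dt\,ds .
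\]
To test the KMS condition we use, for $y\in\A_{loc}$, $t_0\in\R$ and arbitrary $\Lambda$, the elements
\[
D^\Lambda(a,y,t_0)=\int_\R e^{-(t-t_0)^2}
\big\{y\,b^\Lambda_a(t+\tfrac i2)-b^\Lambda_a(t-\tfrac i2)\,y\big\}dt .
\]
By Lemma \ref{local}(i), $D^\Lambda(a,y,t_0)\to D(a,y,t_0)$ in norm as $\Lambda\uparrow\Z^d$.

\begin{ppsn}\label{key}
Let $x,y\in\A_\Lambda$ with $x=x^*$. Then
\begin{equation}\label{identity}
\varrho(\LL^\Lambda_ax)=-\int_{-1/2}^{1/2}\int_\R w(t-\tfrac{is}2)\,
\big\langle[b(t+\tfrac{is}2),x],[b(t+\tfrac{is}2),K]\big\rangle_{s,\varrho}\,dt\,ds .
\end{equation}
Moreover,\\
(i) $Q_{a,\varrho}(K)\le2g_a(\varrho)$;\\
(ii) $|\varrho(\LL^\Lambda_ax)|^2\le8\,g_a(\varrho)\,Q_{a,\varrho}(x)$;\\
(iii) $Q_{a,\varrho}(x)\le\varrho(\Gamma^\Lambda_a(x))$;\\
(iv) $|\varrho(D^\Lambda(a,y,t_0))|^2\le Ce^{|t_0|}\|y\|^2g_a(\varrho)$.
\end{ppsn}
\begin{proof}
Since $\frac d{ds}b(t+is)=[b(t+is),H_\Lambda]$, we have
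\[
\frac d{ds}\Big(\varrho^{\frac12-s}b(t+is)\varrho^{\frac12+s}\Big)
=\varrho^{\frac12-s}[b(t+is),K]\varrho^{\frac12+s}.
\]
Integrating over $|s|\le\frac12$ and pairing with $y$ gives
\begin{equation}\label{current}
\varrho\big(y\,b(t+\tfrac i2)-b(t-\tfrac i2)\,y\big)
=\int_{-1/2}^{1/2}\Tr\big(y\,\varrho^{\frac12-s}[b(t+is),K]\varrho^{\frac12+s}\big)ds .
\end{equation}
Insert this in (\ref{gen}) with $y=[b(t),x]$. For fixed $s$ the integrand is analytic in
$t$ and decays exponentially in the strip $|\im t|\le\frac14$, so we may replace $t$ by
$t-\frac{is}2$. As $[b(t-\frac{is}2),x]=-[b(t+\frac{is}2),x]^*$, we obtain (\ref{identity}).

Taking $x=K$ in (\ref{identity}), passing to real parts and using (\ref{sector}) gives (i).
The Cauchy-Schwarz inequality and (\ref{sector}) give
$|\varrho(\LL^\Lambda_ax)|^2\le4Q_{a,\varrho}(K)Q_{a,\varrho}(x)$, whence (ii).

For (iii), consider on the strip $|\re\xi|\le\frac12$ the analytic function
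\[
G(\xi):\ t\mapsto w(t+\tfrac{i\xi}2)^{1/2}\,
\varrho^{\frac14-\frac\xi2}\,[b(t+\tfrac{i\xi}2),x]\,\varrho^{\frac14+\frac\xi2},
\]
with values in the space of square integrable Hilbert-Schmidt valued functions on $\R$.
Changing $\im\xi$ translates $t$ and conjugates by a unitary. So $\|G(\xi)\|$ depends only on
$\re\xi$, and by the three lines theorem it is at most $\max\|G(\pm\frac12)\|$. Since
$[L_t^*,x]=-[L_t,x]^*$, formulae (\ref{sector}) and (\ref{cdc}) give
\[
\|G(\pm\tfrac12)\|^2=\int_\R|m_t|\,\varrho\big([L_t,x]^*[L_t,x]\big)dt
\le\varrho(\Gamma_a^\Lambda(x)).
\]
Also $Q_{a,\varrho}(x)\le\int_{-1/2}^{1/2}\|G(s)\|^2ds$ by (\ref{sector}). This proves (iii).

For (iv), integrate (\ref{current}) against $e^{-(t-t_0)^2}$ and move the contour as before.
Using $\|y^*\|_{s,\varrho}\le\|y\|$ we find
\[
|\varrho(D^\Lambda(a,y,t_0))|^2\le C\|y\|^2Q_{a,\varrho}(K)\int_\R e^{-2(t-t_0)^2}\cosh t\,dt ,
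\]
and (iv) follows from (i).
\end{proof}

\begin{lema}\label{budget}
The states $\varrho_u=\varrho\circ P^\Lambda_u$ on $\A_\Lambda$ are faithful, and
\[
\int_0^\infty\sum_{z_a\in\Lambda}g_a(\varrho_u)\,du\le C|\Lambda|.
\]
\end{lema}
\begin{proof}
We have $\varrho\ge\varepsilon\sigma$ for some $\varepsilon>0$, hence
$\varrho_u\ge\varepsilon\sigma$. The free energy $F(u)=\varrho_u(\log\varrho_u+H_\Lambda)$
satisfies $|F|\le C|\Lambda|$ and $F'(u)=-\sum_ag_a(\varrho_u)$.
\end{proof}

\begin{lema}\label{test}
A state $\rho$ on $\A$ which annihilates $D(a,y,t_0)$ for all $a\in\PP$, $y\in\A_{loc}$ and
$t_0\in\R$ is a KMS state.
\end{lema}
\begin{proof}
By Wiener's theorem the translates of $e^{-t^2}$ are total in $L^1(\R)$. So the bounded
continuous function $\rho(y\,b_a(t+\frac i2)-b_a(t-\frac i2)y)$ of $t$ vanishes. By analyticity
and density, (\ref{kms}) holds for $c=b_a(\zeta)$, for all $\zeta\in\C$ and $y\in\A$.

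The entire elements $c$ which satisfy (\ref{kms}) for all $y$ form an algebra, since
\[
\rho(y\,\alpha_i(c_1)\alpha_i(c_2))=\rho(c_2y\,\alpha_i(c_1))=\rho(c_1c_2y).
\]
This algebra therefore contains the unital algebra generated by the $b_a(\zeta)$, which is an
$\alpha$-invariant $*$-algebra. By Wiener's theorem again, the closure of the latter contains
$\int f(u)\alpha_u(a)du$ for all $f\in L^1(\R)$. Hence it contains every $a\in\PP$, and so equals $\A$.
\end{proof}

\section{Covariance and translation invariant states}
In this section $d$ is arbitrary and $\Phi$ is translation invariant.

\begin{thm}\label{holley}
The semigroup $P_t$ commutes with the translations. If $\rho$ is a translation invariant
state, then every weak$^*$ limit point of $\rho\circ P_t$ as $t\to\infty$ is a KMS state. In
particular, a translation invariant state is invariant under $P_t$ if and only if it is KMS.
\end{thm}
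\begin{proof}
Covariance follows from $\tau_kP^\Lambda_t\tau_{-k}=P_t^{\Lambda+k}$. Fix $a,y,t_0$ and write
$D^\Lambda=D^\Lambda(a,y,t_0)$. For large $n$, apply Proposition \ref{key}(iv) in the box $B_n$
to the pairs $\tau_k(a),\tau_k(y)$ with $|k|\le n/2$. Lemma \ref{budget} and the translation invariance of
$\rho$ give
\[
\sum_{|k|\le n/2}\int_0^T\big|\rho\big(P_u^{B_n-k}D^{B_n-k}\big)\big|^2du
\le Ce^{|t_0|}\|y\|^2|B_n| .
\]
If $\rho$ is not faithful on $\A_{B_n}$, mix it with the trace and pass to the limit.
Each box $B_n-k$ contains $B_{n/2}$. Dividing by $|B_n|$ and letting first $n$ and then $T$
tend to infinity, we get $\int_0^\infty|\rho(P_uD)|^2du<\infty$. The function $\rho(P_uD)$ is
uniformly continuous in $u$, so it tends to $0$. Now apply Lemma \ref{test}, and for the last
assertion Theorem \ref{semigroup}(c).
\end{proof}

\section{Invariant states in dimensions one and two}
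From now on $d\le2$, and $\Phi$ need not be translation invariant. In this section $\rho$ is a
fixed invariant state.

We first regularize the restrictions of $\rho$. For $n\ge2$ let $\varrho_n$ be the faithful state
\[
\varrho_n=\rho\circ\prod_{k\in B_n}\big((1-\varepsilon_n)\,\mathrm{id}+\varepsilon_nE_k\big)
\quad\text{on }\A_{B_n},\qquad\varepsilon_n=n^{-20},
\]
and let $K_n=\log\varrho_n+H_{B_n}$.

\begin{lema}\label{reg}
Let $n'\ge n\ge2$.\\
(i) On $\A_{B_n}$ we have $\|\varrho_n-\rho\|\le Cn^{-18}$ and $\varrho_{n'}\le2\varrho_n$.\\
(ii) $o_k(K_n)\le C\log n$ for all $k$.\\
(iii) If $c\in\A_Z$ with $\emptyset\ne Z\subseteq B_{n'}$, and $|s|<\frac12$, then
\[
\|[c,K_n]\|_{s,\varrho_{n'}}\le C|Z|\,\|c\|\,\min\big\{\log n,\ (\tfrac12-|s|)^{-1}\big\}.
\]
\end{lema}
\begin{proof}
(i) The norm is at most $2\varepsilon_n|B_n|$. The state $\varrho_n$ is obtained from the
restriction of $\varrho_{n'}$ by a further regularization with a parameter
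$\varepsilon\le\varepsilon_n$. Hence
$\varrho_n\ge(1-\varepsilon_n)^{|B_n|}\varrho_{n'}\ge\frac12\varrho_{n'}$.

(ii) For $k\in B_n$ the density matrix satisfies
$\varepsilon_nE_k\varrho_n\le\varrho_n\le N^2E_k\varrho_n$. The logarithm is operator monotone, so
$\|\log\varrho_n-\log E_k\varrho_n\|\le C\log n$. It remains to note that $\log E_k\varrho_n$ is
fixed by $E_k$ and that $o_k(H_{B_n})\le C$.

(iii) The bound with $\log n$ follows from (ii) and (\ref{osc}). Also
$\|[c,H_{B_n}]\|\le C|Z|\|c\|$. For the remaining term put $\delta=\frac12-|s|$ and
$f(\xi)=\varrho_n^\xi c\,\varrho_n^{-\xi}$. On the imaginary axis
$\|f(\xi)\|_{s,\varrho_{n'}}\le\|c\|$.

Expand $c=\sum_Uc_UU$ in the Weyl unitaries $U$ of $\A_{Z\setminus B_n}$. There are at most
$N^{2|Z|}$ terms, with $c_U\in\A_{B_n}$ and $\|c_U\|\le\|c\|$. For $|\re\xi|\le\delta/2$,
Lemma \ref{interp} gives
\[
\|f(\xi)\|_{s,\varrho_{n'}}\le\sqrt2\sum_U\|\varrho_n^\xi c_U\varrho_n^{-\xi}\|_{s,\varrho_n}
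=\sqrt2\sum_U\|c_U\|_{s-2\re\xi,\,\varrho_n}\le\sqrt2\,N^{2|Z|}\|c\| .
\]
By the three lines theorem, $\|f(\xi)\|_{s,\varrho_{n'}}\le2N^2\|c\|$ for
$|\re\xi|\le\delta/(2|Z|)$. Cauchy's estimate then bounds the norm of $f'(0)=[\log\varrho_n,c]$ by
$4N^2|Z|\|c\|/\delta$.
\end{proof}

For $a\in\PP$ define
\[
p_n(a)=-\rho(\LL_aK_n),\qquad e_n(a)=e^{-\mu\,|n-|z_a||}\log n+n^{-10},
\]
and let $g_n(a)=g_a(\varrho_n)$ if $z_a\in B_n$, and $g_n(a)=0$ otherwise. Then
$0\le g_n(a)\le C\log n$ by Proposition \ref{key}(i) and Lemmas \ref{local}(ii) and \ref{reg}(ii).
Since $\rho$ is invariant and $K_n$ is local,
\begin{equation}\label{balance}
\sum_{a\in\PP}p_n(a)=0 .
\end{equation}
The next lemma says that the terms deep inside $B_n$ are entropy productions, and that the terms
near the boundary are controlled by the entropy production in a larger box.

\begin{lema}\label{flux}
Let $n\ge2$ and $n'\ge4n$.\\
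(i) $|p_n(a)-g_n(a)|\le Ce_n(a)$ for all $a$, and $\sum_{|z_a|>2n}|p_n(a)|\le Cn^{-8}$.\\
(ii) $p_n(a)\ge-C\sqrt{g_{n'}(a)e_n(a)}-Cn^{-10}$ for $|z_a|\le2n$.\\
(iii) $g_n(a)\le Cg_{n'}(a)+Cn^{-10}$ for $|z_a|\le n/2$.
\end{lema}
\begin{proof}
Write $j=|n-|z_a||$. If $z_a\in B_n$, then
\[
g_n(a)-p_n(a)=\rho\big((\LL_a-\LL_a^{B_n})K_n\big)+(\rho-\varrho_n)(\LL_a^{B_n}K_n),
\]
which is bounded by $Ce_n(a)$ by Lemmas \ref{local}(ii) and \ref{reg}. If $z_a\notin B_n$, then
$\LL_a^{\Z^d\setminus B_n}K_n=0$, so $|p_n(a)|\le Ce^{-\mu j}\log n$. This proves (i).

Now let $|z_a|\le2n$. In the same way,
\begin{equation}\label{replace}
\big|p_n(a)+\varrho_{n'}(\LL_a^{B_{n'}}K_n)\big|\le Cn^{-10}.
\end{equation}
We estimate $Q_{a,\varrho_{n'}}(K_n)^{1/2}$. Let $\Lambda$ be the one of the two sets $B_n$ and
$B_{n'}\setminus B_n$ that contains $z_a$. Then
\[
b_a^{B_{n'}}=b_a^\Lambda+\sum_{r\ge j}\big(b^{B_{n'}}_{a,r}-b^\Lambda_{a,r}\big),
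\]
and we apply the triangle inequality to this sum. If $z_a\notin B_n$, the first term commutes with
$K_n$. If $z_a\in B_n$, it contributes at most $(2Q_{a,\varrho_n}(K_n))^{1/2}\le2g_n(a)^{1/2}$, by
Lemma \ref{interp} and Proposition \ref{key}(i). Since
\[
\int_{-1/2}^{1/2}\min\big\{\log n,\ (\tfrac12-|s|)^{-1}\big\}^2ds\le C\log n,
\qquad\int_\R w(t)e^{|t|/2}dt<\infty,
\]
Lemmas \ref{local}(i) and \ref{reg}(iii) show that the term with index $r$ contributes at most
$C(1+r)^de^{-2\mu r}\sqrt{\log n}$. Therefore $Q_{a,\varrho_{n'}}(K_n)\le C(g_n(a)+e_n(a))$.
By (\ref{replace}) and Proposition \ref{key}(ii),
\begin{equation}\label{fluxbound}
|p_n(a)|\le C\sqrt{g_{n'}(a)\,\big(g_n(a)+e_n(a)\big)}+Cn^{-10}.
\end{equation}

If $p_n(a)<0$, then $g_n(a)\le Ce_n(a)$ by (i), and (\ref{fluxbound}) gives (ii). If
$|z_a|\le n/2$, then $e_n(a)\le Cn^{-10}$. By (i) and (\ref{fluxbound}), the number
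$u=g_n(a)+e_n(a)$ then satisfies $u\le C\sqrt{g_{n'}(a)u}+Cn^{-10}$, which gives (iii).
\end{proof}

\begin{thm}\label{invariant}
For $d\le2$, the invariant states of $P_t$ are exactly the KMS states.
\end{thm}
\begin{proof}
By Theorem \ref{semigroup}(c) it is enough to show that $\rho$ is KMS. From (\ref{balance}) and
Lemma \ref{flux}(i),(ii), for $n'\ge4n$,
\begin{equation}\label{onebox}
\sum_{|z_a|\le n/2}g_n(a)\le C\sum_{n/2<|z_a|\le2n}\sqrt{g_{n'}(a)e_n(a)}+Cn^{-8}.
\end{equation}
Let $n_m=32^m$, fix an integer $l\ge2$, and put
\[
U_l=\sum_{|z_a|\le n_l/2}g_{n_l}(a),\qquad
A_m=\sum_{n_{m-1}/2<|z_a|\le n_m/2}g_{n_m}(a),\qquad U_m=U_{m-1}+A_m\quad(m>l).
\]
For $m>l$, use (\ref{onebox}) with $n'=n_m$ and $4n_{m-1}\le n<8n_{m-1}$. The sums making up $U_{m-1}$
run over disjoint subsets of $\{a:|z_a|\le n/2\}$, so Lemma \ref{flux}(iii) gives
\[
U_{m-1}\le C\sum_{|z_a|\le n/2}g_n(a)+Cn_l^{-8}.
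\]
Every $a$ on the right of (\ref{onebox}) occurs in the sum $A_m$. For fixed $a$, the average of
$\sqrt{e_n(a)}$ over the given range of $n$ is at most $C\sqrt m/n_m$. Because $d\le2$, the sum $A_m$
has at most $Cn_m^2$ terms. Averaging over $n$ and applying the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{recursion}
U_{m-1}\le C_0\big(\sqrt{mA_m}+n_l^{-8}\big),\qquad m>l,
\end{equation}
with $C_0$ independent of $l$ and $m$.

We claim that $U_l\le2C_0n_l^{-8}$. Suppose not. Put $\kappa=(2C_0)^{-2}$ and
$q_m=\kappa U_{m-1}/m$. As $U_m$ is non-decreasing, (\ref{recursion}) gives
$U_m\ge(1+q_m)U_{m-1}$ for all $m>l$. If $q_m\le1$ for all these $m$, then
\[
\frac1{U_{m-1}}-\frac1{U_m}\ge\frac\kappa{2m},
\]
which contradicts the divergence of the harmonic series. So $q_m>1$ for some $m$. Since
$q_{m+1}\ge\frac34q_m(1+q_m)$, it follows that $q_m\to\infty$. Then $U_m$ grows faster than any
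exponential, whereas $g_n(a)\le C\log n$ gives $U_m\le Cm\,32^{2m}$. This proves the claim.

Since $l$ was arbitrary, $g_{n_l}(a)\to0$ as $l\to\infty$ for every $a$. By Lemma \ref{reg}(i) and
Proposition \ref{key}(iv),
\[
\rho(D(a,y,t_0))=\lim_{l\to\infty}\varrho_{n_l}\big(D^{B_{n_l}}(a,y,t_0)\big)=0 .
\]
Lemma \ref{test} completes the proof.
\end{proof}

\section{Ergodicity of the semigroup and of EH flows}
Theorem \ref{invariant} controls time averages, but it does not exclude persistent oscillations.
The next lemma shows that an expectation can change at a given speed only at a cost in free energy.

\begin{lema}\label{tur}
Let $\Lambda$ be finite, $\nu$ a state on $\A_\Lambda$ and $y=y^*\in\A_\Lambda$. For $t>0$,
\[
t^2\,|\nu(P^\Lambda_t\LL^\Lambda y)|^2\le C|\Lambda|\;\nu\big(P^\Lambda_t(y^2)-(P^\Lambda_ty)^2\big).
\]
\end{lema}
\begin{proof}
By continuity we may take $\nu$ faithful. For $0\le u\le t$ let $\nu_u=\nu\circ P^\Lambda_u$ and
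$y_u=P^\Lambda_{t-u}y$. Then $\nu(P_t^\Lambda\LL^\Lambda y)=\nu_u(\LL^\Lambda y_u)$ for each $u$.
Proposition \ref{key}(ii),(iii) therefore gives
\[
t\,|\nu(P^\Lambda_t\LL^\Lambda y)|\le\int_0^t\sum_{z_a\in\Lambda}
\sqrt{8\,g_a(\nu_u)\,\nu_u(\Gamma_a^\Lambda(y_u))}\;du .
\]
Now use the Cauchy-Schwarz inequality, Lemma \ref{budget} and the identity
$\frac d{du}\nu_u(y_u^2)=\sum_a\nu_u(\Gamma^\Lambda_a(y_u))$.
\end{proof}

\begin{ppsn}\label{slow}
Let $x\in\A_{loc}$. There is a constant $C_x$ such that for $T\ge2$ and $0\le h\le1$,
\[
\|P_{T+h}x-P_Tx\|\le\begin{cases}C_x\,T^{-1/2},&d=1,\\ C_x\,(\log T)^{-1/2},&d=2.\end{cases}
\]
\end{ppsn}
\begin{proof}
We may assume that $x=x^*$, $\|x\|\le1$ and $T$ is large. Let $\rho$ be any state, and put
\[
\theta=\rho(P_{T+h}x-P_Tx),\qquad\bar x=\int_0^hP_ux\,du,\qquad
V(t)=\rho\big(P_{T-t}((P_t\bar x)^2)\big).
\]
The function $V$ takes values in $[0,1]$ and is non-increasing, by the Kadison-Schwarz inequality.

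Let $\sqrt T\le t\le T/2$. By (\ref{cone}) there is a constant $c_1$ such that
$\|P_ux-P^\Lambda_ux\|\le C_xe^{-t}$ whenever $u\le3t$ and $\Lambda\supseteq B_{c_1t}$. There is then
$c_2\ge c_1$ such that, for $\Lambda=B_{c_2t}$, the maps $P_t$ and $P_t^\Lambda$ differ by at most
$Ce^{-t}$ on the unit ball of $\A_{B_{c_1t}}$. Apply Lemma \ref{tur} to this $\Lambda$, with
\[
\nu=\rho\circ P_{T-2t},\qquad y=\int_0^hP^\Lambda_{t+u}x\,du .
\]
On the left we have
\[
\nu(P^\Lambda_t\LL^\Lambda y)=\nu(P^\Lambda_{2t+h}x-P^\Lambda_{2t}x)=\theta+O(e^{-t}).
\]
Both $y$ and $P_t\bar x$ lie within $O(e^{-t})$ of $\int_0^hP^{B_{c_1t}}_{t+u}x\,du$, which is in
the unit ball of $\A_{B_{c_1t}}$. So on the right we have
\[
\nu\big(P^\Lambda_t(y^2)-(P^\Lambda_ty)^2\big)=V(t)-V(2t)+O(e^{-t}).
\]
The implied constants depend on $x$, but not on $\rho$, $h$, $t$ or $T$. Thus
\[
\theta^2\le C\,t^{d-2}\big(V(t)-V(2t)\big)+C_xe^{-t}.
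\]
For $d=1$ take $t=T/2$. For $d=2$ sum over all powers of two $t$ in $[\sqrt T,T/2]$. The
differences of $V$ telescope, and we get $\theta^2\log T\le C_x$. Finally take the supremum over $\rho$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $d\le2$.\\
(a) If $\rho_n$ are arbitrary states and $t_n\to\infty$, then every weak$^*$ limit point of
$\rho_n\circ P_{t_n}$ is a KMS state.\\
(b) For $x=x^*\in\A$, the largest spectral value of $P_tx$ decreases to
$\max_{\omega\in\KK}\omega(x)$, and the smallest increases to $\min_{\omega\in\KK}\omega(x)$.\\
(c) The semigroup $P_t$ is ergodic if and only if there is exactly one KMS state $\omega$. In that
case also $\|P^\Lambda_tx-\omega(x)1\|\to0$ for all $x\in\A$, as $t\to\infty$ and
$\Lambda\uparrow\Z^d$ in any manner.
\end{thm}
\begin{proof}
(a) By Proposition \ref{slow}, a limit point $\omega$ satisfies $\omega(P_hx)=\omega(x)$ for
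$x\in\A_{loc}$ and $0\le h\le1$. So it is invariant, and by Theorem \ref{invariant} it is KMS.

(b) The largest spectral value of $P_tx$ is the maximum of $\rho(P_tx)$ over all states $\rho$. It is
non-increasing in $t$, and it is at least $\omega(x)$ for each $\omega\in\KK$, because $\omega$ is
invariant. Applying (a) to maximizing states shows that its limit is $\omega(x)$ for some
$\omega\in\KK$. For the smallest spectral value replace $x$ by $-x$.

(c) If $\KK=\{\omega\}$, ergodicity follows from (b). Conversely, an ergodic semigroup has only one
invariant state, and every KMS state is invariant. The last assertion follows from Theorem
\ref{semigroup}(a), since $\|P^\Lambda_tx-\omega(x)1\|$ is non-increasing in $t$.
\end{proof}

Equilibrium results now give dynamical ones directly. For $d=1$ our interactions have bounded
surface energy, so the KMS state is unique \cite{Ar}. For the nearest neighbour quantum Heisenberg model
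on $\Z^2$, every KMS state is invariant under simultaneous rotation of all spins \cite{FP}, and so
vanishes on each spin component. Parts (c) and (b) of the theorem yield the following.

\begin{coro}
(i) For $d=1$ the semigroup $P_t$ is ergodic for every interaction and every positive temperature.\\
(ii) For the quantum Heisenberg ferromagnet or antiferromagnet on $\Z^2$, at every positive
temperature, $\|P_t(S)\|\to0$ for each component $S$ of the spin at each site.
\end{coro}

Let $\A$ act on a Hilbert space $\mathbf h$, and let $\mathcal F$ be the symmetric Fock space over
$L^2(\R_+,\mathbf k)$, with exponential vectors $\mathbf e(f)$. By an EH flow for $P_t$ we mean an
adapted cocycle of unital $*$-homomorphisms $j_t:\A\to\mathcal B(\mathbf h\otimes\mathcal F)$
whose vacuum expectation semigroup is $P_t$ (see \cite{DGS}). The following is ergodicity in the sense
of \cite[Section 5]{GSS}.

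\begin{coro}\label{flow}
Let $d\le2$ and $\KK=\{\omega\}$. Then every EH flow for $P_t$ satisfies $j_t(x)\to\omega(x)1$
weakly, for all $x\in\A$.
\end{coro}
\begin{proof}
Let $\xi=u\otimes\mathbf e(f)$ and $\xi'=u'\otimes\mathbf e(f')$, with $f,f'$ supported in $[0,s]$.
The cocycle property gives $\langle\xi,j_{s+t}(x)\xi'\rangle=\langle\xi,j_s(P_tx)\xi'\rangle$. This
tends to $\omega(x)\langle\xi,\xi'\rangle$ by Theorem \ref{main}(c). Such vectors are total as $s$
varies, and each $j_t$ is contractive.
\end{proof}

\begin{rmrk}
The results concern the generator (\ref{gen}). The sector condition (\ref{sector}) is used in an
essential way, and we make no claim for the differently weighted generators of \cite{CKG}.
Theorem \ref{main} gives no rate of convergence, and we have not addressed the existence of EH flows.
For $d\ge3$ both (\ref{recursion}) and the summation in Proposition \ref{slow} break down, and only
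Theorem \ref{holley} is proved.
\end{rmrk}

\begin{rmrk}
Let $N=2$, let $\Phi$ be diagonal and $\PP_0=\{\sigma_x,\sigma_z\}$. On the diagonal subalgebra $P_t$
is then a stochastic Ising model, in general not attractive. A flip which changes the energy by
$\Delta$ has rate proportional to $e^{-\Delta/2-\Delta^2/2}$. For this model Theorems \ref{holley} and
\ref{invariant} give back the conclusions of \cite{Ho} and \cite{HS}.
\end{rmrk}

\begin{thebibliography}{BLMT}
\bibitem{Ar} Araki, H.; On uniqueness of KMS states of one-dimensional quantum lattice systems.
Comm. Math. Phys. (1975) {\bf 44}, 1--7.
\bibitem{BLMT} Bakshi, A., Liu, A., Moitra, A. and Tang, E.; A Dobrushin condition for quantum Markov
chains: rapid mixing and conditional mutual information at high temperature. arXiv:2510.08542.
\bibitem{BS} Barato, A. C. and Seifert, U.; Thermodynamic uncertainty relation for biomolecular
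processes. Phys. Rev. Lett. (2015) {\bf 114}, 158101.
\bibitem{BW} Belton, A. C. R. and Wills, S. J.; An algebraic construction of quantum flows with
unbounded generators. arXiv:1209.3639.
\bibitem{BC} Bergamaschi, T. and Chen, C.-F.; Quantum spin chains thermalize at all temperatures.
Preprint, 2025.
\bibitem{BCV} Bergamaschi, T., Chen, C.-F. and Vazirani, U.; A structural theory of quantum
metastability: Markov properties and area laws. Preprint, 2025.
\bibitem{BR} Bratteli, O. and Robinson, D. W.; ``Operator Algebras and Quantum Statistical
Mechanics 2'', 2nd ed., Springer, Berlin, 1997.
\bibitem{CM} Carlen, E. A. and Maas, J.; Gradient flow and entropy inequalities for quantum Markov
semigroups with detailed balance. J. Funct. Anal. (2017) {\bf 273}, 1810--1869.
\bibitem{CKG} Chen, C.-F., Kastoryano, M. J. and Gily\'en, A.; An efficient and exact noncommutative
quantum Gibbs sampler. arXiv:2311.09207.
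\bibitem{DGS} Das, B., Goswami, D. and Sinha, K. B.; A homomorphism theorem and a Trotter product
formula for quantum stochastic flows with unbounded coefficients. arXiv:1001.0233.
\bibitem{DLL} Ding, Z., Li, B. and Lin, L.; Efficient quantum Gibbs samplers with
Kubo-Martin-Schwinger detailed balance condition. arXiv:2404.05998.
\bibitem{FP} Fr\"ohlich, J. and Pfister, C.; On the absence of spontaneous symmetry breaking and of
crystalline ordering in two-dimensional systems. Comm. Math. Phys. (1981) {\bf 81}, 277--298.
\bibitem{GSS} Goswami, D., Sahu, L. and Sinha, K. B.; Dilation of a class of quantum dynamical
semigroups with unbounded generators on UHF algebras. Ann. Inst. H. Poincar\'e Probab. Statist.
(2005) {\bf 41}, 505--522.
\bibitem{Ho} Holley, R.; Free energy in a Markovian model of a lattice spin system.
Comm. Math. Phys. (1971) {\bf 23}, 87--99.
\bibitem{HS} Holley, R. A. and Stroock, D. W.; In one and two dimensions, every stationary measure for
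a stochastic Ising model is a Gibbs state. Comm. Math. Phys. (1977) {\bf 55}, 37--45.
\bibitem{JK} Jahnel, B. and K\"oppl, J.; On the long-time behaviour of reversible interacting particle
systems in one and two dimensions. arXiv:2303.10640.
\bibitem{KB} Kastoryano, M. J. and Brand\~ao, F. G. S. L.; Quantum Gibbs samplers: the commuting case.
Comm. Math. Phys. (2016) {\bf 344}, 915--957.
\bibitem{LGU} Liu, K., Gong, Z. and Ueda, M.; Thermodynamic uncertainty relation for arbitrary initial
states. Phys. Rev. Lett. (2020) {\bf 125}, 140602.
\bibitem{MZ} Majewski, A. W. and Zegarli\'nski, B.; Quantum stochastic dynamics I: spin systems on a
lattice. Math. Phys. Electron. J. (1995) {\bf 1}, paper 2.
\bibitem{Ma} Matsui, T.; Markov semigroups on UHF algebras. Rev. Math. Phys. (1993) {\bf 5}, 587--600.
\bibitem{Mo} Mountford, T. S.; A coupling of infinite particle systems. J. Math. Kyoto Univ. (1995)
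{\bf 35}, 43--52.
\bibitem{NOS} Nachtergaele, B., Ogata, Y. and Sims, R.; Propagation of correlations in quantum lattice
systems. J. Stat. Phys. (2006) {\bf 124}, 1--13.
\bibitem{NVZ} Nachtergaele, B., Vershynina, A. and Zagrebnov, V. A.; Lieb-Robinson bounds and existence
of the thermodynamic limit for a class of irreversible quantum dynamics. arXiv:1103.1122.
\bibitem{Pa} Park, Y. M.; Construction of Dirichlet forms on standard forms of von Neumann algebras.
Infin. Dimens. Anal. Quantum Probab. Relat. Top. (2000) {\bf 3}, 1--14.
\bibitem{RV} Ram\'{\i}rez, A. F. and Varadhan, S. R. S.; Relative entropy and mixing properties of
interacting particle systems. J. Math. Kyoto Univ. (1996) {\bf 36}, 869--875.
\bibitem{RFA} Rouz\'e, C., Stilck Fran\c ca, D. and Alhambra, \'A. M.; Optimal quantum algorithm for
Gibbs state preparation. arXiv:2411.04885.
\bibitem{SMBB} \v Sm\'{\i}d, \v S., Meister, R., Berta, M. and Bondesan, R.; Rapid mixing of quantum
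Gibbs samplers for weakly-interacting quantum systems. arXiv:2510.04954.
\bibitem{Sp} Spohn, H.; Entropy production for quantum dynamical semigroups. J. Math. Phys. (1978)
{\bf 19}, 1227--1230.
\bibitem{Uh} Uhlmann, A.; Relative entropy and the Wigner-Yanase-Dyson-Lieb concavity in an
interpolation theory. Comm. Math. Phys. (1977) {\bf 54}, 21--32.
\end{thebibliography}
\end{document}
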